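\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\den}{den}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Problem}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\title[Regular partitions, dense sets, and unimodality]{Regular partitions into distinct parts, dense sets of parts, and unimodality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A classical theorem states that $(1+q)(1+q^2)\cdots(1+q^N)$ is unimodal. Dong and Ji studied what happens if the factors whose exponent is a multiple of $k$ are removed, and obtained results for $k\le 10$. Here we prove unimodality for every $k\ge 42$ and every $N$. In fact, the exponents may form any set of density at least $\frac{41}{42}$. For $11\le k\le 41$ we show that there are at most finitely many exceptions, and we reduce the question of whether there are any to $64$ explicit polynomials. We also find the exact density threshold for partitions in which each part occurs fewer than $r$ times. Given enough small parts, unimodality is forced by any density larger than $\frac1p$, where $p$ is the least prime not dividing $r$, but not by density $\frac1p$.
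\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Unimodal partition polynomials}
Let $A$ be a finite set of positive integers and let $r\ge2$. The partitions with parts in $A$ in which no part occurs $r$ or more times are counted by
\begin{equation*}
P_{A,r}(q):=\prod_{a\in A}\left(1+q^a+\dots+q^{(r-1)a}\right)=:\sum_{n\in\Z}c_{A,r}(n)q^n .
\end{equation*}
This polynomial has degree $D:=(r-1)\sum_{a\in A}a$, and $c_{A,r}(n)=c_{A,r}(D-n)$. It is \textit{unimodal} if $c_{A,r}(n-1)\le c_{A,r}(n)$ for all $n\le \frac D2$.

The best known case is $A=\{1,\dots,N\}$. For $r=2$, Hughes \cite{Hughes} deduced unimodality from the representation theory of Lie algebras. Stanley \cite{Stanley} derived it from the hard Lefschetz theorem in his solution of the Erd\H{o}s--Moser problem, and Proctor \cite{Proctor} reduced the argument to linear algebra. An analytic proof is due to Odlyzko and Richmond \cite{OR1}. Almkvist conjectured that unimodality holds for all $N$ if $r$ is even, and for $N\ge11$ if $r$ is odd. He confirmed this for $r\le20$ and $r\in\{100,101\}$ \cite{Almkvist2}, and Mao, Shi, and Zhu \cite{MSZ} recently proved it in general.

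\subsection{Regular partitions into distinct parts}
The algebraic proofs do not survive the removal of a factor, and unimodality itself may be lost. A natural test case is obtained by removing all multiples of a fixed integer $k$. For $m\in\N_0$, let
\begin{equation*}
D_{k,m}(q):=\prod_{\substack{1\le a\le km+k-1\\ k\nmid a}}(1+q^a).
\end{equation*}
This is the generating function for $k$-regular partitions into distinct parts of size at most $km+k-1$. The case $k=2$ was treated by Almkvist \cite{Almkvist1}, and the case $k=3$ by Dong and Ji \cite{DJ1}. In \cite{DJ2}, Dong and Ji showed that $D_{k,m}$ is unimodal for all $m$ if $k\in\{5,6,7,9,10\}$, and for $m\ge2$ if $k=8$. For $k=4$, they showed that the coefficients are non-decreasing up to the middle except at $q^4$. Their work leaves the following problem, which to our knowledge has not been solved for any $k\ge11$.

\begin{Problem}\label{Problem}
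Is $D_{k,m}$ unimodal for all $k\ge11$ and all $m\in\N_0$?
\end{Problem}

\subsection{Results}
It turns out that the arithmetic structure of the set of parts plays no role, and that a lower bound for its density is enough.

\begin{defn*}
The \textit{density} of a finite non-empty set $A\subset\N$ is
\begin{equation*}
\den(A):=\min\left\{\frac{|A\cap[1,x]|}{x}: x\in\N,\ x\le\max A\right\}.
\end{equation*}
\end{defn*}

The exponents in $D_{k,m}$ form a set of density at least $1-\frac1k$. Our first theorem therefore solves Problem~\ref{Problem} for all $k\ge42$.

\begin{Thm}\label{Thm: explicit}
If $\den(A)\ge\frac{41}{42}$, then $\prod_{a\in A}(1+q^a)$ is unimodal. In particular, $D_{k,m}$ is unimodal for all $k\ge42$ and all $m\in\N_0$.
\end{Thm}

For the remaining moduli we have the following.

\begin{Thm}\label{Thm: small k}
\leavevmode
\begin{enumerate}[leftmargin=*,label=\textnormal{(\arabic*)}]
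\item There are at most finitely many pairs $(k,m)$ with $k\ge11$ for which $D_{k,m}$ is not unimodal.
\item Let $11\le k\le41$. If $D_{k,m}$ is unimodal for all $m\ge1$ with $km<60$, then it is unimodal for all $m\in\N_0$.
\end{enumerate}
\end{Thm}

\begin{rmk*}
Part (2) reduces Problem~\ref{Problem} to the inspection of $64$ polynomials. We have not carried out this computation, so we do not claim a complete solution for $11\le k\le41$. None of our theorems depends on its outcome.
\end{rmk*}

One may ask how far the density in Theorem~\ref{Thm: explicit} can be lowered, and whether the theorem of Mao, Shi, and Zhu is equally stable. If enough small parts are present, then there is a sharp answer for every $r$.

\begin{Thm}\label{Thm: threshold}
Let $r\ge2$, and let $p$ be the least prime that does not divide $r$.
\begin{enumerate}[leftmargin=*,label=\textnormal{(\arabic*)}]
\item For every $\delta>\frac1p$ there is a $K=K(r,\delta)$ such that $P_{A,r}$ is unimodal whenever $\{1,\dots,K\}\subset A$ and $\den(A)\ge\delta$.
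\item For every $K\in\N$ there is a set $A$ with $\{1,\dots,K\}\subset A$ and $\den(A)\ge\frac1p$ for which $P_{A,r}$ is not unimodal.
\end{enumerate}
\end{Thm}

Thus the threshold is $\frac12$ for odd $r$ and $\frac13$ for partitions into distinct parts, and it is arbitrarily small if $r$ is divisible by enough small primes. We deduce part (1) from Theorem~\ref{Thm: general}, which shows that the coefficients are strictly log-concave apart from boundedly many at each end.

\begin{rmk*}
The closest earlier result is that of Odlyzko and Richmond \cite{OR1}. For initial segments of a fixed infinite sequence satisfying growth and distribution conditions, they proved unimodality apart from boundedly many coefficients at each end. Theorem~\ref{Thm: threshold} is uniform in $A$ and requires no equidistribution. For example, if $r=2$, then all parts larger than $K$ may be even.
\end{rmk*}

We use two known techniques. The first is an induction on the largest part which leaves only the central coefficients to be estimated. It goes back to \cite{OR1} and is also the basis of \cite{Almkvist2,DJ1,DJ2,MSZ}. The second is exponential tilting, as used for log-concavity in \cite{OR2}. What we add are bounds on the unit circle that hold for all sets of a given density.

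Section~\ref{Section: prelim} contains the inductive criterion, these bounds, and the treatment of the initial coefficients. The theorems are proved in Section~\ref{Section: proofs}. Section~\ref{Section: further} lists the cases of Problem~\ref{Problem} that remain, together with some questions.

\section{Preliminaries}\label{Section: prelim}

We write $P_A:=P_{A,2}$, and we denote by $\|x\|$ the distance from $x\in\R$ to the nearest integer. The only non-elementary result that we quote is the following.

\begin{Thm}[\cite{Hughes}; see also \cite{Proctor,Stanley}]\label{Thm: Hughes}
For every $N\in\N$, the polynomial $\prod_{a=1}^N(1+q^a)$ is unimodal.
\end{Thm}

Define
\begin{equation*}
\phi_A(t):=\prod_{a\in A}\cos(at),\qquad
I_A(\mu):=\int_0^{\frac\pi2}\phi_A(t)\sin(t)\sin(\mu t)\,dt .
\end{equation*}
The next lemma is the inductive step of \cite{OR1,Almkvist2}. We include its short proof.

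\begin{Lemma}\label{Lem: window}
Let $N:=\max A$ and $A':=A\setminus\{N\}$. If $P_{A'}$ is unimodal and $I_A(\mu)\ge0$ for all integers $0<\mu<N$, then $P_A$ is unimodal.
\end{Lemma}

\begin{proof}
Write $(1-q)P_A(q)=:\sum_n\Delta_A(n)q^n$, and let $D$ be the degree of $P_A$. By symmetry, $\Delta_A(n)=-\Delta_A(D+1-n)$. Hence $P_A$ is unimodal if and only if $\Delta_A(n)\ge0$ for $2n\le D+1$, and the case $2n=D+1$ is automatic. Since
\begin{equation*}
\Delta_A(n)=\Delta_{A'}(n)+\Delta_{A'}(n-N),
\end{equation*}
the unimodality of $P_{A'}$ gives $\Delta_A(n)\ge0$ for $2n\le D-N+1$. For the remaining $n$, the integer $\mu:=D+1-2n$ satisfies $0<\mu<N$. From $P_A(e^{2it})=2^{|A|}e^{iDt}\phi_A(t)$ we obtain
\begin{equation*}
\Delta_A(n)=\frac1\pi\int_{-\frac\pi2}^{\frac\pi2}\left(1-e^{2it}\right)P_A\left(e^{2it}\right)e^{-2int}\,dt=\frac{2^{|A|+2}}{\pi}I_A(\mu)\ge0 .\qedhere
\end{equation*}
\end{proof}

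To bound $\phi_A$ away from the origin, we replace $-\log|\cos x|$ by a bounded minorant. The removal of a factor then has a bounded cost, whichever factor is removed.

\begin{Lemma}\label{Lem: minor}
Let $N\ge43$ and $M:=N+\frac12$. Suppose that $A\subset\{1,\dots,N\}$ omits at most $\lambda N$ of these integers, and let $\gamma\le1.2(0.335-\lambda)$. Then, for $\frac{\pi}{2M}\le t\le\frac\pi2$,
\begin{equation*}
|\phi_A(t)|\sin^2(t)\le e^{-\gamma M}\max\left\{e^{0.3},\frac{\pi^2}{M^2}e^{0.096M}\right\}.
\end{equation*}
\end{Lemma}

\begin{proof}
The function $-\log(1-u)-2.4u^2$ vanishes at $u=0$, and its critical points in $(0,1)$ are $\frac12\pm\frac1{\sqrt{24}}$. The larger one is its only local minimum in $(0,1)$, and the value there is $0.027\ldots$. So the function is non-negative on $[0,1)$. Taking $u=\sin^2x$ gives
\begin{equation}\label{Eqn: cos}
|\cos x|\le e^{-1.2\sin^4x}\qquad(x\in\R).
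\end{equation}

By continuity we may assume that $t<\frac\pi2$. The identities $\sin^4x=\frac38-\frac12\cos(2x)+\frac18\cos(4x)$ and $\frac12+\sum_{a=1}^N\cos(2ax)=\frac{\sin(2Mx)}{2\sin x}$ yield
\begin{equation}\label{Eqn: Dirichlet}
\sum_{a=1}^N\sin^4(at)=\frac{3M}8-\frac{\sin(2Mt)}{4\sin t}+\frac{\sin(4Mt)}{16\sin(2t)} .
\end{equation}
Put $y:=\sin(\max\{t,\frac\pi M\})$. As $\sin(2Mt)\le0$ for $\frac\pi{2M}\le t\le\frac\pi M$, we have $\frac{\sin(2Mt)}{\sin t}\le\frac1y$. Since $2M$ is odd, the function $\frac{\sin(2Mx)}{\sin x}$ is invariant under $x\mapsto\pi-x$. It is non-negative for $0<x\le\frac\pi{2M}$, so on all of $(0,\pi)$ it is at least $-1/\sin(\frac\pi{2M})\ge-0.64M$. Hence the last term in \eqref{Eqn: Dirichlet} is at least $-0.04M$. Each omitted integer lowers the sum by at most $1$, and therefore
\begin{equation*}
\sum_{a\in A}\sin^4(at)\ge(0.335-\lambda)M-\frac1{4y}.
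\end{equation*}
Together with \eqref{Eqn: cos}, this shows that $|\phi_A(t)|\sin^2(t)\le e^{-\gamma M}y^2e^{0.3/y}$. The logarithm of $y^2e^{0.3/y}$ is a convex function of $\log y$, so its maximum on $[\sin(\frac\pi M),1]$ is attained at an endpoint. The claim follows from $\frac1{0.32M}\le\sin(\frac\pi M)\le\frac\pi M$.
\end{proof}

For sets of smaller density we use the following lemma instead. It is the source of the threshold $\frac1p$.

\begin{Lemma}\label{Lem: Bohr}
Let $p\ge2$ be an integer and let $\delta>\frac1p$. There is a $\kappa>0$ such that the following holds for all sufficiently large real $L$. If $B\subset\N\cap[1,L]$ has at least $\delta L$ elements, and if $\theta\in\R$ satisfies
\begin{equation}\label{Eqn: far}
\left|\theta-\frac b\ell\right|>\frac1{2pL}\qquad\text{for all integers } b \text{ and } 1\le\ell<p,
\end{equation}
then $\sum_{a\in B}\|a\theta\|^2\ge\kappa L$.
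\end{Lemma}

\begin{proof}
Fix $\varepsilon>0$ with $4p^2\varepsilon\le1$ and $8p\varepsilon\le\delta-\frac1p$. We first find a positive integer $h\le4p\varepsilon L+p$ such that
\begin{equation}\label{Eqn: h}
\|jh\theta\|>2\varepsilon\qquad(1\le j<p).
\end{equation}
If $h=1$ fails, then $\theta=\frac b\ell+\eta$ with $1\le\ell<p$ and $|\eta|\le2\varepsilon$, and $|\eta|>\frac1{2pL}$ by \eqref{Eqn: far}. Let $h$ be the least positive multiple of $\ell$ with $h|\eta|>2\varepsilon$. Then $h\le\frac{2\varepsilon}{|\eta|}+\ell\le4p\varepsilon L+p$ and $h|\eta|\le2\varepsilon+\ell|\eta|\le2p\varepsilon$. For $1\le j<p$ it follows that $2\varepsilon<jh|\eta|\le\frac12$, which proves \eqref{Eqn: h}.

Let $S:=\{a\in\N\cap[1,L]:\|a\theta\|\le\varepsilon\}$. By \eqref{Eqn: h}, the sets $S+jh$ with $0\le j<p$ are pairwise disjoint. They lie in $[1,L+ph]$, so $|S|\le\frac Lp+h$. Thus $|B\setminus S|\ge4p\varepsilon L-p$, and each element of $B\setminus S$ contributes at least $\varepsilon^2$ to the sum.
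\end{proof}

Finally, we need the limiting series, which control the first few coefficients.

\begin{Lemma}\label{Lem: initial}
For $r\ge2$ and $k\ge5$, the power series
\begin{equation*}
(1-q)\prod_{a\ge1}\frac{1-q^{ra}}{1-q^a}\qquad\text{and}\qquad(1-q)\prod_{\substack{a\ge1\\k\nmid a}}(1+q^a)
\end{equation*}
have non-negative coefficients.
\end{Lemma}

\begin{proof}
The first series equals $\prod_{a\ge2,\,r\nmid a}(1-q^a)^{-1}$. By Euler's identity, the second equals
\begin{equation*}
\prod_{j\ge1\text{ odd}}\left(1-q^{kj}\right)\prod_{j\ge3\text{ odd}}\frac1{1-q^j}.
\end{equation*}
If $k$ has an odd divisor $u\ge3$, then we pair $1-q^{kj}$ with the denominator $1-q^{uj}$, and each quotient has non-negative coefficients. Otherwise $k$ is a power of $2$ and $k\ge8$. The numbers $\frac{kj}2\pm1$ with $j$ odd are then distinct, odd, and at least $3$. We pair $1-q^{kj}$ with the two corresponding denominators and use
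\begin{equation*}
\frac{1-q^{x+y}}{(1-q^x)(1-q^y)}=\frac1{1-q^x}+\frac{q^y}{1-q^y}.\qedhere
\end{equation*}
\end{proof}

\section{Proof of the main results}\label{Section: proofs}

\subsection{A general result}

\begin{Thm}\label{Thm: general}
Let $r\ge2$, let $p$ be the least prime not dividing $r$, and let $\delta>\frac1p$ and $K\in\N$. There is a positive integer $C=C(r,\delta,K)$ with the following property. Suppose that $\den(A)\ge\delta$ and that, for each integer $2\le\ell<p$, the set $A$ has at least four elements $a\le K$ with $\ell\mid ra$ and $\ell\nmid a$. Then, with $c:=c_{A,r}$ and $D:=\deg P_{A,r}$, we have
\begin{align}
c(n)^2&>c(n-1)c(n+1)&&\text{for } C\le n\le D-C,\label{Eqn: logconcave}\\
c(n)&>c(n-1)&&\text{for } C\le n\le\tfrac D2.\label{Eqn: increasing}
\end{align}
\end{Thm}

\begin{proof}
We first note that \eqref{Eqn: logconcave} implies \eqref{Eqn: increasing}. By \eqref{Eqn: logconcave}, we have $c(j)>0$ for $C\le j\le D-C$, and in this range $c(j)\le c(j-1)$ forces $c(j+1)<c(j)$. If \eqref{Eqn: increasing} failed at $n$, then we would obtain $c(D-n+1)<c(n-1)$, contradicting symmetry.

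By symmetry, it suffices to prove \eqref{Eqn: logconcave} for $n\le\frac D2$. All implied constants, as well as the positive constants $\kappa_1,\kappa_2,\kappa_3$, depend only on $r$, $\delta$, and $K$.

For $s\ge0$, let $\xi_a$ ($a\in A$) be independent random variables with values in $\{0,\dots,r-1\}$ such that $\PP(\xi_a=j)$ is proportional to $e^{-asj}$. Then $X:=\sum_{a\in A}a\xi_a$ satisfies $\PP(X=j)=c(j)e^{-js}/P_{A,r}(e^{-s})$. The mean of $X$ is continuous in $s$, equals $\frac D2$ at $s=0$, and tends to $0$ as $s\to\infty$. We choose $s$ so that $\E X=n$, and set
\begin{equation*}
\sigma^2:=\operatorname{Var}X,\qquad\psi(\theta):=\E e^{2\pi i\theta(X-n)},\qquad L:=\min\left\{\max A,\tfrac1s\right\},
\end{equation*}
where $L=\max A$ if $s=0$. Inequality \eqref{Eqn: logconcave} is equivalent to the positivity of
\begin{equation*}
T:=\PP(X=n)^2-\PP(X=n-1)\PP(X=n+1).
\end{equation*}
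Fourier inversion and symmetrization give
\begin{equation}\label{Eqn: T}
T=\iint_{(\R/\Z)^2}\psi(\theta)\psi(\theta')\bigl(1-\cos(2\pi(\theta-\theta'))\bigr)\,d\theta\,d\theta'.
\end{equation}

For $j\in\{1,2,3\}$ we have $\E\xi_a^j\ll e^{-as}$ and $\sum_{a\in A}a^je^{-as}\ll L^{j+1}$. Hence
\begin{equation}\label{Eqn: moments}
n\ll L^2,\qquad\sigma^2\ll L^3,\qquad\sum_{a\in A}a^3\,\E|\xi_a-\E\xi_a|^3\ll L^4.
\end{equation}
By the first bound, it is enough to show that $T>0$ for $L$ sufficiently large.

Let $B:=A\cap(K,L]$. For large $L$ we have $|B|\ge\delta(L-1)-K\ge\frac12(\delta+\frac1p)L$, and in particular $\sum_{a\in B}a^2\gg L^3$. For $a\le L$, each value of $\xi_a$ has probability at least $e^{-r}/r$. It follows that $\sigma^2\asymp L^3$. Moreover, for $a\le L$ the function $\chi_a(\theta):=\E e^{2\pi i\theta a\xi_a}$ satisfies
\begin{equation*}
1-|\chi_a(\theta)|^2=\sum_{j,j'}\PP(\xi_a=j)\PP(\xi_a=j')\bigl(1-\cos(2\pi(j-j')a\theta)\bigr)\gg\|a\theta\|^2.
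\end{equation*}
Since $|\psi|=\prod_{a\in A}|\chi_a|$, we conclude that
\begin{equation}\label{Eqn: psi}
|\psi(\theta)|\le\exp\left(-\kappa_1\sum_{a\in B}\|a\theta\|^2\right)\prod_{\substack{a\in A\\a\le K}}|\chi_a(\theta)|.
\end{equation}

Suppose that $\theta=\frac b\ell+\eta$ with $1\le\ell<p$, $\gcd(b,\ell)=1$, and $|\eta|\le\frac1{2pL}$. For $a\in B$ we have $\|a\theta\|\ge|a\eta|$. Indeed, equality holds if $\ell\mid a$, and otherwise $\|a\theta\|\ge\frac1\ell-\frac1{2p}\ge|a\eta|$. So the exponential in \eqref{Eqn: psi} is at most $e^{-\kappa_2L^3\eta^2}$. On the arc $\mathfrak M:=[-\frac1{2pL},\frac1{2pL}]$, this gives
\begin{equation}\label{Eqn: major}
|\psi(\theta)|\le e^{-\kappa_2L^3\theta^2},\qquad\int_{\mathfrak M}|\psi(\theta)|\,d\theta\ll L^{-\frac32}.
\end{equation}
Now let $\ell\ge2$, and let $a$ be one of the four elements in the hypothesis. Then $\zeta:=e^{2\pi iab/\ell}$ satisfies $\zeta^r=1$ and $\zeta\ne1$, so $\sum_{j=0}^{r-1}\zeta^j=0$. Therefore
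\begin{equation*}
|\chi_a(\theta)|\le\left|\sum_{j=0}^{r-1}\zeta^j\left(e^{aj(2\pi i\eta-s)}-1\right)\right|\ll s+|\eta|\ll\frac1L .
\end{equation*}
Thus the integral of $|\psi|$ over each of the boundedly many arcs with $\ell\ge2$ is $O(L^{-4-\frac32})$. Every $\theta$ outside all of these arcs satisfies \eqref{Eqn: far}, and then $|\psi(\theta)|\le e^{-\kappa_3L}$ by \eqref{Eqn: psi} and Lemma~\ref{Lem: Bohr}. Altogether,
\begin{equation}\label{Eqn: minor}
\int_{(\R/\Z)\setminus\mathfrak M}|\psi(\theta)|\,d\theta\ll L^{-\frac{11}2}.
\end{equation}

By \eqref{Eqn: major} and \eqref{Eqn: minor}, restricting \eqref{Eqn: T} to $\mathfrak M^2$ causes an error $O(L^{-7})$. As $\sigma^4\ll L^6$, the substitutions $u=2\pi\sigma\theta$ and $v=2\pi\sigma\theta'$ give
\begin{multline}\label{Eqn: scaled}
\sigma^4T=\frac1{4\pi^2}\iint_{|u|,|v|\le\frac{\pi\sigma}{pL}}\psi\left(\frac u{2\pi\sigma}\right)\psi\left(\frac v{2\pi\sigma}\right)\sigma^2\left(1-\cos\frac{u-v}\sigma\right)du\,dv\\+O\left(L^{-1}\right).
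\end{multline}
For a centered random variable $Y$, Taylor's theorem shows that $\E e^{itY}-e^{-t^2\E Y^2/2}\ll|t|^3\E|Y|^3$. Comparing the products factor by factor and using \eqref{Eqn: moments}, we find that
\begin{equation*}
\psi\left(\frac u{2\pi\sigma}\right)=e^{-\frac{u^2}2}+O\left(|u|^3L^{-\frac12}\right).
\end{equation*}
By \eqref{Eqn: major} and $\sigma^2\asymp L^3$, the integrand in \eqref{Eqn: scaled} is dominated by $(u-v)^2$ times a fixed Gaussian, and the domain of integration exhausts $\R^2$ as $L\to\infty$. Hence, along any sequence of admissible pairs $(A,n)$ with $L\to\infty$,
\begin{equation*}
\sigma^4T\longrightarrow\frac1{4\pi^2}\iint_{\R^2}e^{-\frac{u^2+v^2}2}\frac{(u-v)^2}2\,du\,dv=\frac1{2\pi}.
\end{equation*}
So $T>0$ once $L$ exceeds a bound depending only on $r$, $\delta$, and $K$.
\end{proof}

\subsection{An explicit inductive step}

\begin{Prop}\label{Prop: step}
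Let $(\lambda,N_0)$ be $(\frac1{42},43)$ or $(\frac1{11},60)$. Suppose that $N:=\max A\ge N_0$ and that $N-|A|\le\lambda N$. If $P_{A\setminus\{N\}}$ is unimodal, then so is $P_A$.
\end{Prop}

\begin{proof}
Let $M:=N+\frac12$, and let $\mu$ be an integer with $0<\mu<N$. By Lemma~\ref{Lem: window}, it suffices to show that $I_A(\mu)>0$. Write $I_A(\mu)=I_1+I_2$, where $I_1$ is the integral over $[0,\frac\pi{2M}]$.

The integrand of $I_1$ is non-negative, so we obtain a lower bound by restricting to $0\le t\le\frac{0.8}M$. The function $-x^{-2}\log\cos x$ increases on $(0,0.8]$ and equals $0.5646\ldots$ at $x=0.8$. Since $\sum_{a\le N}a^2<\frac{M^3}3$, this gives $\phi_A(t)\ge e^{-0.19M^3t^2}$. We also have $\frac{\sin(\mu t)}{\mu t}\ge\frac{\sin0.8}{0.8}=0.8966\ldots$ and $\frac{\sin t}t\ge0.9999$, so $\sin(t)\sin(\mu t)\ge0.896\mu t^2$. Finally, $0.8\sqrt{0.19M}\ge2.29$ for $M\ge43.5$. Substituting $u=t\sqrt{0.19M^3}$, we obtain
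\begin{equation*}
I_1\ge0.896\,\mu\left(0.19M^3\right)^{-\frac32}\int_0^{2.29}u^2e^{-u^2}\,du .
\end{equation*}
Integration by parts shows that $\int_x^\infty u^2e^{-u^2}du\le(\frac x2+\frac1{4x})e^{-x^2}$. Hence the last integral is at least $\frac{\sqrt\pi}4-0.007>0.436$. As $0.19^{-3/2}>12.07$, it follows that
\begin{equation}\label{Eqn: I1}
I_1>4.7\,\mu M^{-\frac92}.
\end{equation}

For $I_2$ we use $|\sin(\mu t)|\le\mu|\sin t|$ and Lemma~\ref{Lem: minor}. This gives
\begin{equation*}
|I_2|\le\mu M^{-\frac92}\max\{f_1(M),f_2(M)\},
\end{equation*}
where
\begin{equation*}
f_1(M):=\frac\pi2M^{\frac92}e^{0.3-\gamma M},\qquad f_2(M):=\frac{\pi^3}2M^{\frac52}e^{-(\gamma-0.096)M}.
\end{equation*}
Admissible values of $\gamma$, and the resulting bounds at $M_0:=N_0+\frac12$, are as follows.
\begin{equation*}
\begin{array}{c|c|c|c|c}
\lambda&M_0&\gamma&f_1(M_0)&f_2(M_0)\\\hline
1/42&43.5&0.3734&<4.43&<1.2\\
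1/11&60.5&0.2929&<4.46&<3.0
\end{array}
\end{equation*}
In both cases $f_1$ and $f_2$ are decreasing for $M\ge16$. Therefore $|I_2|<4.5\,\mu M^{-9/2}$, and \eqref{Eqn: I1} shows that $I_A(\mu)>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm: explicit}}

\begin{proof}
We use induction on $N:=\max A$. The hypothesis says that at most $\frac x{42}$ of the integers in $[1,x]$ are missing from $A$, for every integer $x\le N$. If $N\le42$, then no integer below $N$ is missing, and Theorem~\ref{Thm: Hughes} applies. If $N\ge43$, then $A\setminus\{N\}$ again has density at least $\frac{41}{42}$, so $P_{A\setminus\{N\}}$ is unimodal by induction. Proposition~\ref{Prop: step} with $\lambda=\frac1{42}$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm: small k}}

\begin{proof}
For $k\ge11$ and $N\in\N$, let $A_{k,N}:=\{1\le a\le N:k\nmid a\}$. This set has density at least $\frac{10}{11}$, and $D_{k,m}=P_{A_{k,N}}$ for $N=km+k-1$.

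(1) Let $N=km+k-1$. Then $A_{k,N}$ contains $1$, $3$, $5$, and $7$, so Theorem~\ref{Thm: general} applies with $r=2$, $p=3$, $\delta=\frac{10}{11}$, and $K=7$. The resulting constant $C$ is independent of $k$ and $m$. Suppose that $N\ge C$. Up to $q^C$, the polynomial $D_{k,m}$ agrees with $\prod_{k\nmid a}(1+q^a)$, so these coefficients are non-decreasing by Lemma~\ref{Lem: initial}. From $q^C$ to the middle, the coefficients increase by \eqref{Eqn: increasing}. Thus $D_{k,m}$ is unimodal. Only finitely many pairs $(k,m)$ satisfy $km+k-1<C$.

(2) The case $m=0$ is Theorem~\ref{Thm: Hughes}. Let $m_0$ be the largest integer with $km_0<60$, and put $N_1:=km_0+k-1$. Then $N_1\ge59$, and $P_{A_{k,N_1}}$ is unimodal by assumption. We now adjoin the non-multiples of $k$ beyond $N_1$ in increasing order. Each of them is at least $60$, so Proposition~\ref{Prop: step} with $\lambda=\frac1{11}$ applies at every step. Hence $D_{k,m}$ is unimodal for all $m>m_0$.
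\end{proof}

\subsection{Proof of Theorem~\ref{Thm: threshold}}

\begin{proof}
(1) Let $C:=C(r,\delta,4p)$ be as in Theorem~\ref{Thm: general}, and let $K:=\max\{C,4p\}$. Suppose that $\{1,\dots,K\}\subset A$ and $\den(A)\ge\delta$. Given $2\le\ell<p$, choose a prime factor $\ell'$ of $\ell$. The minimality of $p$ implies that $\ell'\mid r$. So the four numbers $a=\frac\ell{\ell'}+j\ell$ with $0\le j\le3$ satisfy $a\le4p$, $\ell\mid ra$, and $\ell\nmid a$. Hence \eqref{Eqn: increasing} holds. Up to $q^C$, the polynomial $P_{A,r}$ agrees with $\prod_{a\ge1}\frac{1-q^{ra}}{1-q^a}$, whose coefficients are non-decreasing by Lemma~\ref{Lem: initial}. Thus $P_{A,r}$ is unimodal.

(2) For $N\ge K$, let $A:=\{1,\dots,K\}\cup\{p,2p,\dots,Np\}$. For $1\le x\le Np$ we have $|A\cap[1,x]|\ge1+\lfloor\frac xp\rfloor$, so $\den(A)\ge\frac1p$. Let $\zeta:=e^{2\pi i/p}$. At $q=\zeta$, the factor of $P_{A,r}$ belonging to $a$ equals $r$ if $p\mid a$. The other factors do not depend on $N$, and they are non-zero because $p\nmid r$. Hence $|P_{A,r}(\zeta)|=\rho\,r^{|A|}$, with $\rho>0$ independent of $N$.

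If $P_{A,r}$ is unimodal, then the absolute values of the coefficients of $(1-q)P_{A,r}(q)$ add up to $2\max_nc_{A,r}(n)$. Evaluating at $\zeta$ gives
\begin{equation}\label{Eqn: sharp}
|1-\zeta|\,\rho\le2r^{-|A|}\max_nc_{A,r}(n).
\end{equation}
On the other hand, let $\chi(\theta):=\frac1r\sum_{j=0}^{r-1}e^{2\pi ij\theta}$. By Fourier inversion and H\"older's inequality,
\begin{equation*}
r^{-|A|}\max_nc_{A,r}(n)\le\int_0^1\prod_{a\in A}|\chi(a\theta)|\,d\theta\le\int_0^1|\chi(\theta)|^{|A|}\,d\theta .
\end{equation*}
The right-hand side tends to $0$ as $N\to\infty$, since $|\chi(\theta)|<1$ for $0<\theta<1$. So \eqref{Eqn: sharp} fails for large $N$.
\end{proof}

\section{Remaining cases and ideas for further work}\label{Section: further}

\subsection{The remaining cases}
By Theorems~\ref{Thm: explicit} and~\ref{Thm: small k}, Problem~\ref{Problem} has an affirmative answer if and only if $D_{k,m}$ is unimodal for the pairs in Table~\ref{Table}. The degree of $D_{k,m}$ is $\binom k2(m+1)^2$, which is at most $3654$ for these pairs.

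\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Range of $k$ & Range of $m$ & Number of pairs\\
\hline
$k=11$ & $1\le m\le5$ & $5$\\
$12\le k\le14$ & $1\le m\le4$ & $12$\\
$15\le k\le19$ & $1\le m\le3$ & $15$\\
$20\le k\le29$ & $1\le m\le2$ & $20$\\
$30\le k\le41$ & $m=1$ & $12$\\
\hline
\end{tabular}
\medskip
\caption{The $64$ pairs to which Problem~\ref{Problem} reduces}
\label{Table}
\end{table}

\subsection{Questions for further research}
\begin{enumerate}[leftmargin=*]
\item What is the best constant in Theorem~\ref{Thm: explicit}? Density $\frac78$ is not enough. For $A=\{1,\dots,7,9\}$, the polynomial $P_A$ has degree $37$, and its coefficients at $q^{16}$ and $q^{17}$ are $13$ and $12$.
\item How fast must $K(r,\delta)$ in Theorem~\ref{Thm: threshold} grow as $\delta$ decreases to $\frac1p$? For $\delta>\frac12$, can it be chosen independently of $r$?
\item For which dense sets $A$ is $P_A$ the Hilbert series of a graded algebra with the strong Lefschetz property, as it is for $A=\{1,\dots,N\}$ by \cite{Stanley}?
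\end{enumerate}

\end{document}
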